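# Sharp Morse index bounds for Hénon–Schrödinger systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lou, Weth and Zhang proved that the Morse index of radial solutions of the Hénon problem in a ball tends to infinity with the weight exponent $\alpha$. We show that for every critical or supercritical power this holds for *all* nontrivial solutions. Apart from finitely many powers, the least index for the scalar equation is comparable to $\alpha^d$, where $d$ is an explicit integer that jumps at the higher critical Sobolev exponents. For fixed $\alpha$ and every power below the Joseph–Lundgren exponent, we prove a reverse Cwikel–Lieb–Rozenblum inequality, which determines the index of every solution up to constant factors. We also find the optimal bound for the energy in terms of the index in the subcritical range.

## 1. Introduction

Let $N\ge2$, $p>2$, $\alpha\ge0$, and let $\Omega\subset\mathbb R^N$ be a smooth bounded domain containing $0$. Let $F\in C^2(\mathbb R^m)$ be positively $p$-homogeneous and positive away from $0$, and let $M$ be a diagonal matrix with nonnegative entries. We consider solutions $U\in C^2(\overline\Omega,\mathbb R^m)$ of

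$$-\Delta U+MU=K\,\nabla F(U)\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega,\qquad K(x)=|x|^\alpha. \tag{1}$$

This includes the systems of [LWZ] and the Hénon equation $-\Delta u=|x|^\alpha|u|^{p-2}u$. The Morse index $\operatorname{ind}U$ is the index on $H_0^1(\Omega,\mathbb R^m)$ of

$$Q(\phi)=\int|\nabla\phi|^2+M\phi\cdot\phi-K\,D^2F(U)\phi\cdot\phi .$$

Put

$$\mathcal D=|\nabla U|^2+MU\cdot U,\qquad e=\mathcal D+KF(U),\qquad E=\int_\Omega e,\qquad V=K|U|^{p-2}.$$

For solutions, $E$ is a fixed multiple of the usual energy. We use the exponents

$$a=\frac2{p-2},\qquad q=\frac p{p-2}=a+1,\qquad h=\frac{N-2}2,\qquad s=N-2q .$$

Write $2^*_n=2n/(n-2)$, with $2^*_2=\infty$, and $2^*=2^*_N$. Then $p\ge2^*$ exactly when $s\ge0$. The Joseph–Lundgren exponent is $p_{JL}=\infty$ for $N\le10$ and $p_{JL}=2+4/(N-4-2\sqrt{N-1})$ for $N\ge11$. The unit ball is denoted by $B$.

### Previous results

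*Large $\alpha$.* Smets, Su and Willem [SSW] discovered that subcritical ground states in $B$ are nonradial for large $\alpha$. Following the planar result [MP], Lou, Weth and Zhang [LWZ] proved, without a rate, that the index of nontrivial radial solutions tends to infinity. For radial solutions of the scalar equation, explicit bounds and spectral asymptotics are in [AG, KW, SM]. These results rely on separation of variables. Nonradial supercritical solutions were constructed in [BS, CM, GG]. I know of no growing lower bound for the index that holds without a symmetry assumption.

*Fixed $\alpha$.* Bahri and Lions [BL2] proved that, for subcritical scalar problems, a bound on the index implies a bound on the solution. Farina [Fa] classified entire solutions of finite index below $p_{JL}$; see [FZ] for further supercritical compactness results. Yang [Ya], and then Hajlaoui, Harrabi and Mtiri [HHM], obtained polynomial bounds in terms of the index for a wider class of subcritical nonlinearities. To my knowledge the optimal exponent was not known.

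For $N\ge3$ the Cwikel–Lieb–Rozenblum (CLR) inequality gives $\operatorname{ind}U\le C\int V^{N/2}$. For general nonnegative potentials the reverse inequality holds, up to an additive constant, when $N=2$ [GNY], but it is false when $N\ge3$.

### New results

In Theorems 1 and 2, $\Omega=B$ and all constants are independent of $\alpha$ and $U$.

**Theorem 1 (the least Morse index).** *Let $N\ge3$ and $p\ge2^*$.*

*(a) Every nontrivial solution of (1) satisfies*
$$\operatorname{ind}U\ge c\,\alpha^{\max\{1,\lceil s\rceil\}} .$$

*(b) If $M=\mu I$ and $\alpha$ is large, there is a nontrivial solution with $\operatorname{ind}U\le C\alpha^{\lfloor s\rfloor+1}$. For the Hénon equation it is positive.*

For $p<2^*$, ground states have index one. So if $M=\mu I$, the least index $\mathfrak m(\alpha)$ of a nontrivial solution satisfies, as $\alpha\to\infty$,

$$\mathfrak m(\alpha)\asymp\begin{cases}1,&2<p<2^*_N,\\ \alpha,&2^*_N\le p<2^*_{N-1},\\ \alpha^d,&2^*_{N-d+1}<p<2^*_{N-d},\quad 2\le d\le N-2 .\end{cases}$$

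At the $N-3$ remaining powers $p=2^*_3,\dots,2^*_{N-1}$, the bounds in Theorem 1 differ by a factor $\alpha$. I do not determine the exact order there.

**Theorem 2 (concentration and symmetry breaking).** *Let $p>2$ and $\alpha\ge1$, and let $U$ be a nontrivial solution of index $k$.*

*(a) For each $r\in(0,\frac13]$ there are at most $k$ points $\theta_i\in\partial B$ such that*
$$\int_{B\setminus\bigcup B(\theta_i,r)}e\le\frac{C}{\alpha r}\,E .$$

*(b) Let $G\subset O(N)$ be a closed subgroup, and let $d_G$ be the least dimension of its orbits on $\partial B$. If $U$ is $G$-invariant, then $k\ge c_G\,\alpha^{d_G}$. For $N\ge3$, $p<2^*$ and large $\alpha$, this order is attained.*

For $G=O(N)$ this gives the theorem of [LWZ] with the rate $\alpha^{N-1}$. Since $\lfloor s\rfloor+1\le N-2$, solutions of least index of the Hénon equation are nonradial for every $p>2$ and large $\alpha$.

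In the next two theorems $\Omega$ and $\alpha$ are fixed, and the constants are independent of $U$.

**Theorem 3 (reverse CLR inequality).** *Let $2<p<p_{JL}$. Every nontrivial solution of (1) satisfies*
$$c\Big(1+\int_\Omega V^{N/2}\Big)\le\operatorname{ind}U\le C\Big(1+\int_\Omega V^{N/2}\Big).$$
*If $\alpha=0$ and $U$ solves the equation in $B$ with no boundary condition, then*
$$\int_{B(0,1/2)}|U|^{N(p-2)/2}\le C\big(1+\operatorname{ind}(U;B)\big), \tag{2}$$
*where the index is computed on $C_c^\infty(B,\mathbb R^m)$.*

The range in (2) is optimal. For $p\ge p_{JL}$ the Lane–Emden equation has stable entire solutions with $u\sim c|x|^{-a}$ at infinity (see [Fa]), and their rescalings violate (2).

By scaling, (2) and CLR also show that every nontrivial solution of $-\Delta u=|u|^{4/(N-2)}u$ in $\mathbb R^N$ satisfies $\operatorname{ind}u\asymp\int|u|^{2^*}$, with constants depending only on $N$. The index is at least one here by the proof of Lemma 7.

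**Theorem 4 (optimal energy bound).** *Let $2<p<2^*$ and $\sigma=2q-N>0$. Every nontrivial solution of index $k$ satisfies*
$$c\,k^{1+\sigma/N}\le E\le C\,k^{1+\sigma}.$$
*The exponent $1+\sigma$ is optimal for the Lane–Emden equation in $B$.*

The lower bound is essentially that of [BL1, Ta]. The upper bound and its optimality are the new statements.

## 2. Preliminaries

We extend $U$ by zero outside $\Omega$, write $F$ for $F(U)$, and put $k=\operatorname{ind}U$.

By Euler's identity, $\frac12\Delta|U|^2=\mathcal D-pKF$. Hence, for $\phi\in C^2(\overline\Omega)$,

$$\int\phi\,(\mathcal D-pKF)=-\frac12\int\nabla\phi\cdot\nabla|U|^2=\frac12\int|U|^2\Delta\phi . \tag{3}$$

The first equality also holds for Lipschitz $\phi$.

The stress tensor $T_{ij}=\partial_iU\cdot\partial_jU-(\frac12\mathcal D-KF)\delta_{ij}$ satisfies $|T|\le Ce$ and $\operatorname{div}T=F\nabla K$. On $\partial\Omega$ it maps the normal vector to a multiple of itself. So for every Lipschitz field $W$ tangent to $\partial\Omega$,

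$$\int T:DW=-\int F\,W\cdot\nabla K. \tag{4}$$

For Lipschitz $\psi$, testing (1) with $\psi^2U$ and using $D^2F(U)U\cdot U=p(p-1)F$ gives

$$\int|\nabla(\psi U)|^2+\psi^2MU\cdot U=\int pKF\psi^2+|U|^2|\nabla\psi|^2,$$
$$Q(\psi U)=\int|U|^2|\nabla\psi|^2-p(p-2)KF\psi^2 .$$

In particular $k\ge1$ for a nontrivial solution of (1).

Call an open set **stable** if $Q(\psi U)\ge0$ for every Lipschitz $\psi$ compactly supported in it, and **unstable** otherwise. *There are at most $k$ pairwise disjoint unstable sets.* For $\psi$ supported in a stable set,

$$p(p-2)\int KF\psi^2\le\int|U|^2|\nabla\psi|^2,\qquad \int|\nabla(\psi U)|^2+\psi^2MU\cdot U\le\frac{p-1}{p-2}\int|U|^2|\nabla\psi|^2 . \tag{5}$$

We use two standard results.

**(CLR)** For $N\ge3$, the operator $-\Delta-V$ has at most $C_N\int V_+^{N/2}$ negative eigenvalues [RS, Theorem XIII.12]. This applies to $Q$ componentwise, because $K|D^2F(U)|\le CV$.

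**(LB)** Let $w\ge0$ satisfy $-\operatorname{div}(\omega\nabla w)\le C_0Vw$ weakly in a ball $B_r\subset\mathbb R^n$, where $C_0^{-1}\le\omega\le C_0$. If $r^{2\bar q-n}\int_{B_r}V^{\bar q}\le C_0$ for some $\bar q>n/2$, then $\sup_{B_{r/2}}w^2\le Cr^{-n}\int_{B_r}w^2$ [HL, Theorem 4.1]. By Kato's inequality this applies to $w=|U|$, also across $\partial\Omega$.

## 3. Concentration at the boundary

In Sections 3–6, $\Omega=B$ and constants do not depend on $\alpha$. Put

$$t=1-|x|,\qquad \tau=\tfrac12(1-|x|^2)\in[t/2,t],\qquad J=\int\tau KF .$$

For $0<R\le\frac18$, let $Z_R$ be the union of the unstable balls $B(\theta,R)$ with $\theta\in\partial B$. A maximal disjoint family of these balls has at most $k$ members. Hence

$$Z_R\subset\bigcup_{i=1}^kB(\theta_i,3R)\quad\text{for some }\theta_i\in\partial B. \tag{6}$$

**Lemma 5.** *We have*
$$\alpha J\le CE,\qquad \int\tau e\le CJ,\qquad \alpha\int\tau^2KF\le CJ, \tag{7}$$
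$$\int_{\{t\le2R\}}|U|^2\le CRJ,\qquad \int_{B\setminus Z_R}e\le CJ/R. \tag{8}$$

*Proof.* Recall that $x\cdot\nabla K=\alpha K$. The first inequality in (7) is (4) with $W=\tau x$. The second is (3) with $\phi=\tau$, since $\Delta\tau<0$. The third follows from the second and from (4) with $W=\tau^2x$, for which $|DW|\le C\tau$.

Next take $\phi=R(1-\exp(-\tau/R))$ in (3). Then $0\le\phi\le\tau$ and $\Delta\phi\le-R^{-1}|x|^2\exp(-\tau/R)$. Thus
$$\frac1{2R}\int|x|^2\exp(-\tau/R)\,|U|^2\le pJ,$$
which gives the first inequality in (8).

For the second, (7) bounds the integral of $e$ over $\{t\ge R/4\}$ by $CJ/R$. Choose a maximal $R/4$-separated subset of $\partial B$. Each $x\in B\setminus Z_R$ with $t<R/4$ lies in $B(\theta,R/2)$ for some $\theta$ in this subset. The ball $B(\theta,R)$ is stable because $x\notin Z_R$. By (5),
$$\int_{B(\theta,R/2)}e\le CR^{-2}\int_{B(\theta,R)}|U|^2 .$$
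These balls have bounded overlap. Summing and using the first inequality in (8) completes the proof. ∎

**Proof of Theorem 2, except attainment.** Part (a) follows from (6)–(8) with $R=r/3$.

In (b) we may assume $\alpha$ large, since $k\ge1$. Take $R=C_1/\alpha$ with $C_1$ so large that Lemma 5 gives $\int_{B\setminus Z_R}e\le E/2$. Then some ball $B(\theta,R)$ is unstable, and so is $B(g\theta,R)$ for every $g\in G$.

Every orbit contains at least $c_GR^{-d_G}$ points at mutual distance at least $2R$. To see this, fix $\theta_0$ and choose $A_1,\dots,A_{d_G}$ in the Lie algebra of $G$ with the vectors $A_i\theta_0$ independent. The map $\xi\mapsto\exp(\sum\xi_iA_i)\theta$ is bi-Lipschitz near $0$, uniformly for $\theta$ near $\theta_0$. The claim follows by compactness of $\partial B$.

We obtain $c_GR^{-d_G}$ disjoint unstable balls, which proves the lower bound. ∎

## 4. A collapsing lemma

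The next lemma says that a set which is small in a $d$-dimensional sense can be nearly flattened to dimension $d-1$ by a monotone contraction close to the identity. It replaces, in quantitative form, the dimension bounds for divergence-free matrix measures in [AS, ADHR]. Its first step is the familiar transport argument for the isoperimetric inequality.

**Lemma 6.** *Let $d\in\{1,\dots,N\}$ and $\varepsilon>0$. There is $c=c(N,\varepsilon)>0$ with the following property. If $z_1,\dots,z_k\in\mathbb R^N$ and $kR^d\le c$, then there is a smooth map $Y:\mathbb R^N\to\mathbb R^N$ with symmetric differential such that*
$$|Y(x)-x|\le\varepsilon,\qquad 0\le DY\le I,\qquad |D^jY|\le C_NR^{1-j}\quad(j=2,3),$$
$$\operatorname{div}Y\le d-1+\varepsilon\quad\text{on }\textstyle\bigcup B(z_i,R).$$
*If $d=1$, we can arrange that $DY=0$ on $\bigcup B(z_i,R)$.*

*Proof.* Let $\Lambda\ge1$, to be chosen at the end.

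*Step 1: convex functions.* Fix $\mathbf y=(y_1,\dots,y_k)\in(\mathbb R^N)^k$. For each $\mathcal I\subset\{1,\dots,N\}$ with $d$ elements, let $O_{\mathcal I}$ be the projection of $\bigcup B(y_i,4R)$ to the coordinate plane $\mathbb R^{\mathcal I}$. The centred ball in $\mathbb R^{\mathcal I}$ of the same volume has radius $r\le4k^{1/d}R$.

By the theorems of Brenier and McCann [Vi, Theorems 2.12 and 4.8], there is an $r$-Lipschitz convex function on $\mathbb R^{\mathcal I}$ whose gradient maps $O_{\mathcal I}$ to that ball preserving measure. Its Alexandrov Hessian has determinant $1$ a.e. in $O_{\mathcal I}$. By the arithmetic–geometric mean inequality and convexity, its distributional Laplacian is at least $d$ in $O_{\mathcal I}$.

Mollify at scale $R$ and multiply by $\Lambda$. We obtain a smooth convex function $f_{\mathcal I}$ of the variables $x_{\mathcal I}$ with
$$|\nabla f_{\mathcal I}|\le4\Lambda k^{1/d}R,\qquad \Delta f_{\mathcal I}\ge\Lambda\ \text{ on }\textstyle\bigcup B(y_i,3R).$$

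Cover $(\mathbb R^N)^k$ by the sets $\{\mathbf y':\max_i|y_i'-y_i|<R\}$, and average these functions with a subordinate locally finite partition of unity. This gives smooth convex functions $f_{\mathcal I}^{\mathbf y}$ whose gradients depend continuously on $\mathbf y$. They obey the same gradient bound, and $\Delta f^{\mathbf y}_{\mathcal I}\ge\Lambda$ on $\bigcup B(y_i,2R)$. Put $f^{\mathbf y}=\sum_{\mathcal I}f_{\mathcal I}^{\mathbf y}$.

*Step 2: eigenvalues.* We claim that on $\bigcup B(y_i,2R)$ the $d$-th smallest eigenvalue of $D^2f^{\mathbf y}$ is at least $c_N\Lambda$.

Let the columns of the $N\times d$ matrix $A$ be orthonormal eigenvectors for the $d$ smallest eigenvalues. By the Cauchy–Binet formula, some $d\times d$ submatrix $A_{\mathcal I}$ has $(\det A_{\mathcal I})^2\ge\binom Nd^{-1}$. Its singular values are at most $1$, so each is at least $\binom Nd^{-1/2}$. Therefore
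$$\operatorname{tr}(A^TD^2f^{\mathbf y}A)\ge\operatorname{tr}(A_{\mathcal I}^TD^2f^{\mathbf y}_{\mathcal I}A_{\mathcal I})\ge\tbinom Nd^{-1}\Lambda,$$
and the claim follows.

*Step 3: a fixed point.* Let $Y^{\mathbf y}=(\mathrm{id}+\nabla f^{\mathbf y})^{-1}$. This is a smooth map of $\mathbb R^N$, depending continuously on $\mathbf y$, with
$$DY^{\mathbf y}=(I+D^2f^{\mathbf y}\circ Y^{\mathbf y})^{-1},\qquad |Y^{\mathbf y}(x)-x|\le\beta:=C_N\Lambda k^{1/d}R .$$
By Brouwer's theorem, the map $\mathbf y\mapsto(Y^{\mathbf y}(z_i))_i$ has a fixed point in $\prod_i\overline B(z_i,\beta)$. For this $\mathbf y$, the $1$-Lipschitz map $Y^{\mathbf y}$ sends $B(z_i,2R)$ into $B(y_i,2R)$. By Step 2,
$$\operatorname{div}Y^{\mathbf y}\le d-1+C_N/\Lambda\quad\text{on }\textstyle\bigcup B(z_i,2R).$$
Choose $\Lambda$ large and then $c$ small. Let $Y$ be the convolution of $Y^{\mathbf y}$ with a radial mollifier at scale $R$.

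If $d=1$, mollify instead the map with components $x_j-|O_j\cap(-\infty,x_j)|$, where $O_j$ is the projection of $\bigcup B(z_i,2R)$ to the $j$-th axis. ∎

## 5. Proof of Theorem 1(a)

Let $d=\max\{1,\lceil s\rceil\}$. We may assume $\alpha$ large. Fix $\varepsilon\in(0,\frac12]$, chosen so that $d-1+\varepsilon\le s(1-\varepsilon)$ if $s>0$. Put
$$R=c_0k^{-1/d}.$$
Here $c_0\le\frac18$ is a constant so small that Lemma 6 applies, with radius $4R$, to the points $\theta_i$ in (6). Let $Y$ be the resulting map.

For $x\neq0$ write
$$\nu=\frac x{|x|},\qquad \Pi=I-\nu\otimes\nu,\qquad y=Y(\nu),\qquad \lambda=\nu\cdot y,\qquad S=\Pi\,DY(\nu)\,\Pi .$$
Then $|\lambda-1|\le\varepsilon$, $S\ge0$ and $\operatorname{tr}S\le(\operatorname{div}Y)(\nu)$. If $x\in Z_R\cap B$, then $\nu\in\bigcup B(\theta_i,4R)$. Using the last assertion of Lemma 6 when $s=0$, we get

$$\operatorname{tr}S\le s\lambda\quad\text{on }Z_R\cap B. \tag{9}$$

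Let $0\le\zeta\le1$ be a fixed smooth radial cutoff, equal to $0$ for $|x|\le\frac14$ and to $1$ for $|x|\ge\frac12$. Define
$$W=\zeta\,\big[(x\cdot y)\,x-(1-\tau)\,y\big].$$
For constant $y$, the bracket would be a conformal Killing field of the ball. We estimate $\int T:DW$ from both sides.

*Lower bound.* We have $W\cdot x=-\zeta\tau\lambda|x|$, so $W$ is tangent to $\partial B$. By (4),

$$\int T:DW=\alpha\int\zeta\,\frac{\lambda}{|x|}\,\tau KF\ge\frac\alpha2\int_{\{|x|\ge1/2\}}\tau KF\ge\frac{\alpha J}4 . \tag{10}$$

The last step uses $\int_{\{|x|<1/2\}}\tau KF\le CJ/\alpha$, which follows from (7).

*Upper bound.* We have $|DW|\le C$ in $B$. For $|x|\ge\frac12$,
$$DW=(x\cdot y)I+(x\otimes y-y\otimes x)+\big(x\otimes x-(1-\tau)I\big)\frac{DY(\nu)\,\Pi}{|x|}.$$
The symmetric part of this matrix is $\lambda I-S+O(\tau)$. Put $g=N\lambda-\operatorname{tr}S$. Since $S\ge0$ and $M\ge0$,

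$$\begin{aligned}T:(\lambda I-S)&\le\lambda\mathcal D-g\,(\tfrac12\mathcal D-KF)\\ &=\big(\lambda-\tfrac g2\big)(\mathcal D-pKF)+\tfrac{p-2}2(\operatorname{tr}S-s\lambda)KF .\end{aligned}$$

Let $0\le\chi\le1$ be a smooth radial cutoff with $\chi=1$ on $\{t\le R\}$, $\chi=0$ on $\{t\ge2R\}$ and $|D^j\chi|\le CR^{-j}$. By (7), $\int(1-\chi)e+\int\tau e\le CJ/R$. Hence
$$\int T:DW\le\int\chi\big(\lambda-\tfrac g2\big)(\mathcal D-pKF)+\frac{p-2}2\int\chi\,(\operatorname{tr}S-s\lambda)KF+\frac{CJ}R .$$

The Laplacian of $\chi(\lambda-g/2)$ is $O(R^{-2})$ and is supported in $\{t\le2R\}$. So by (3) and (8) the first integral is at most $CJ/R$. The second integrand is nonpositive on $Z_R$ by (9), and at most $Ce$ elsewhere. By (8) the second integral is also at most $CJ/R$.

Comparing with (10), and using $J>0$, we find $\alpha\le C/R\le Ck^{1/d}$. ∎

## 6. Solutions of small index

**Proof of Theorem 1(b).** If $\xi$ maximizes $F$ on the unit sphere, then $\nabla F(\xi)=pF(\xi)\xi$. So if $u>0$ solves $-\Delta u+\mu u=Ku^{p-1}$, a fixed multiple of $u\xi$ solves (1). We construct $u$ by the invariant cone method of [BCNW, CM, GG], keeping track of $\alpha$.

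Let $d=\lfloor s\rfloor+1$ and $n=N-d$. Then $n\ge2$ and $2q>n$, that is, $p<2^*_n$. Write $x=(x',x'')\in\mathbb R^{d+1}\times\mathbb R^{n-1}$ and $\vartheta=\arcsin(|x''|/|x|)$. Let $\mathcal K\subset H^1_0(B)$ be the closed convex cone of nonnegative functions of $(|x|,\vartheta)$ that are nonincreasing in $\vartheta$. We use the norm $\|u\|^2=\int|\nabla u|^2+\mu u^2$.

*Step 1: a maximizer.* Fix $\bar p\in(p,2^*_n)$ and let $A_j=\{2^{-j-1}<|x|<2^{-j}\}$ for $j\ge0$. For $u\in\mathcal K$, monotonicity and the Sobolev inequality in the $n$ variables $(|x'|,x'')$ give
$$\int_{A_j}u^{\bar p}\le C\int_{A_j\cap\{\vartheta<\pi/4\}}u^{\bar p}\le C2^{Cj}\|u\|^{\bar p}.$$
Thus $\int Ku^{\bar p}\le C\|u\|^{\bar p}$ for large $\alpha$. By Rellich's theorem and interpolation,
$$\Theta=\max\Big\{\int Ku^p:\ u\in\mathcal K,\ \|u\|=1\Big\}$$
is attained at some $u_0$. The test function $(1-\alpha\vartheta)_+(1-|\alpha t-1|)_+$ gives

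$$\Theta\ge c\,\alpha^{-n}(\alpha^{2-n})^{-p/2},\qquad\text{that is,}\qquad \Theta^{-2/(p-2)}\le C\alpha^{2q-n}. \tag{11}$$

*Step 2: the equation.* The Dirichlet resolvent $(-\Delta+\mu)^{-1}$ maps bounded nonnegative functions of $(|x|,\vartheta)$ that are nonincreasing in $\vartheta$ into $\mathcal K$. Indeed, Brownian motion consists of its radial part and an independent spherical Brownian motion, run with a clock determined by the radial part. The angle $\vartheta$ of the spherical motion is a continuous one-dimensional diffusion. Two copies can be kept ordered by joining them when they meet. The probabilistic formula for the resolvent then gives the claim.

Consequently $v_j=(-\Delta+\mu)^{-1}\min\{Ku_0^{p-1},j\}$ belongs to $\mathcal K$. By Hölder's inequality,
$$\|v_j\|^2\le\int Ku_0^{p-1}v_j\le\Theta\|v_j\|.$$
Also $\langle v_j,u_0\rangle\to\Theta$ by monotone convergence. Hence $v_j\to\Theta u_0$ in $H^1_0$. It follows that $u=\Theta^{-1/(p-2)}u_0$ is a weak solution, and by (11), $\int Ku^p\le C\alpha^{2q-n}$.

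*Step 3: the index.* Let $V=Ku^{p-2}$, so that $V^q=K^a\cdot Ku^p$. Fix $r\in(0,1)$. In the variables $(|x'|,x'')$, let $\mathcal B$ be the $n$-dimensional ball with centre $(r,0)$ and radius $\ell=r/\alpha$. On $\mathcal B$ we have $K\asymp r^\alpha$ and $\omega=(|x'|/r)^d\asymp1$. If $a\alpha\ge N$, then
$$\ell^{2q-n}\int_{\mathcal B}V^q\le C\ell^{2q-n}\,r^{a\alpha-d}\,\alpha^{2q-n}\le Cr^{2q}.$$
Since $q>n/2$, (LB) gives $V^q\le C\ell^{-n}\int_{\mathcal B}V^q\le C\alpha^{2q}$ on $\frac12\mathcal B$. By monotonicity in $\vartheta$, $V\le C\alpha^2$ throughout $B$.

In particular $u$ is classical and positive. Finally, since $N\ge2q$, (CLR) gives
$$\operatorname{ind}U\le C\int V^{N/2}\le C\alpha^{N-2q}\int V^q\le C\alpha^{N-n}=C\alpha^d .\qquad∎$$

**Attainment in Theorem 2(b).** Maximize $\int KF(U)$ over $G$-invariant $U$ with $\int\mathcal D=1$. Since $p<2^*$, a maximizer exists, and a multiple of it solves (1).

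Take an orbit $G\theta$ of dimension $d_G$. The test function $\big(1-\alpha\operatorname{dist}(x,(1-\frac1\alpha)G\theta)\big)_+\xi$ gives, as in (11), $E\le C\alpha^{2q-N+d_G}$.

By Hardy's inequality $\int|\nabla\phi|^2\ge\frac14\int|\phi|^2/t^2$, we have
$$Q(\phi)\ge\int\tfrac12|\nabla\phi|^2-\big(CV-\tfrac1{8t^2}\big)|\phi|^2 .$$
Using (CLR) and $K\le\exp(-\alpha t)$, we conclude that
$$k\le C\int_{\{V\ge ct^{-2}\}}V^{N/2}\le C\int t^{2q-N}K^a\cdot K|U|^p\le C\alpha^{N-2q}E\le C\alpha^{d_G}.\qquad∎$$

## 7. Proof of Theorem 3

From now on constants may depend on $\alpha$. We prove both parts of the theorem together. For the Dirichlet problem put $\Omega'=\Omega$. For (2) put $\Omega'=B(0,\frac12)$, and use only balls and shells contained in $B(0,\frac34)$.

### Two analytic lemmas

If $N\ge3$, then (5) and Hardy's inequality give, for any $z$ and any $\psi$ supported in a stable set,

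$$\gamma_*^2\int\frac{|U|^2\psi^2}{|x-z|^2}\le\int|U|^2|\nabla\psi|^2,\qquad \gamma_*=h\sqrt{\frac{p-2}{p-1}} . \tag{12}$$

For $p\ge2^*$, the condition $h-a<\gamma_*$ is equivalent to $(a+2)(N-2-a)>h^2$, and hence to $p<p_{JL}$.

The first lemma follows the scheme of [Fa, PQS].

**Lemma 7.** *Let $p<p_{JL}$. There are $C,\varepsilon_0>0$ with the following property. Let $0<r\le\min\{1,|x|/2\}$. Suppose that $B(x,r)$ is stable, or that $\int_{B(x,r)}V^{N/2}\le\varepsilon_0$. Then*
$$V\le Cr^{-2}\ \text{ on }B(x,r/2),\qquad |U(x)|+r|\nabla U(x)|\le C\big(K(x)r^2\big)^{-1/(p-2)} .$$

*Proof.* The second estimate follows from the first by interior and boundary gradient estimates.

If the first fails for all $C$ and $\varepsilon_0$, there is a sequence of examples, with $\varepsilon_0\to0$, along which the maximum of $(r-|y-x|)^2V(y)$ over $\overline B(x,r)$ tends to infinity. At a maximum point $y$ put $\ell=V(y)^{-1/2}$, and consider $U(y+\ell\,\cdot)/|U(y)|$.

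These functions are uniformly bounded on balls whose radii tend to infinity. The weights $K(y+\ell\,\cdot)/K(y)$ tend to $1$ locally uniformly. By gradient estimates, a subsequence converges locally uniformly to some $\tilde U$ with $|\tilde U(0)|=1$. Under the second hypothesis we get $\int|\tilde U|^{N(p-2)/2}=0$, a contradiction.

Under the first hypothesis, $\tilde U$ satisfies the first inequality in (5) with $K=1$, and also (12) if $N\ge3$, for all compactly supported $\psi$. Take $\psi=\chi^q$, where $\chi$ is a standard cutoff between $B(0,R)$ and $B(0,2R)$. Hölder's inequality gives
$$\int_{B(0,R)}|\tilde U|^p\le CR^{N-2q}.$$
If $p<2^*$, this forces $\tilde U=0$.

If $p\ge2^*$, it gives $\int_{B(0,R)}|\tilde U|^2\le CR^{N-2a}$. Choose $\gamma\in(h-a,\gamma_*)$ and insert $\psi=\min\{1,|x|^{-\gamma}\}\chi$ in (12). The region $1<|x|<R$ on the right is absorbed by the left side, leaving
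$$\int_{B(0,1)}|\tilde U|^2\le CR^{2(h-a-\gamma)}\to0 .$$
This is again a contradiction. ∎

**Lemma 8.** *There is $\eta\in(0,\frac14]$ with the following property. Let $R\le\eta$, and assume either*

*(i) $p<2^*$ and $R\le\eta|z|$, or*

*(ii) $z=0$ and $hp<N+\alpha$.*

*Then every Lipschitz $\chi\ge0$ vanishing outside $B(z,R)$ satisfies*
$$\int\chi\,(e+R^{-2}|U|^2)\le CR\int|\nabla\chi|\,(e+R^{-2}|U|^2).$$

*Proof.* Put $\alpha_0=0$ in case (i) and $\alpha_0=\alpha$ in case (ii). If $B(z,R)$ misses $\partial\Omega$, let $X=x-z$. This always happens in case (ii) when $\eta$ is small. Otherwise, let $X$ be the dilation field in a chart that flattens $\partial\Omega$ and is centred at a point of $B(z,R)\cap\partial\Omega$. In all cases $X$ is tangent to $\partial\Omega$, and on $B(z,R)$,
$$|X|\le CR,\qquad DX=I+O(\eta),\qquad X\cdot\nabla K=(\alpha_0+O(\eta))K .$$

Note that $\operatorname{tr}T=-h\mathcal D-MU\cdot U+NKF$. Fix $\beta$ with $h<\beta<(N+\alpha_0)/p$. Add (4) for $W=\chi X$ to $\beta$ times (3) for $\phi=\chi$. This gives
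$$\int\chi\big[(\beta-h)\mathcal D+(N+\alpha_0-\beta p)KF\big]\le C\int\chi(\eta e+|U|^2)+CR\int|\nabla\chi|(e+R^{-2}|U|^2).$$
Integrating $\operatorname{div}((x-z)\chi|U|^2)$ gives
$$\int\chi|U|^2\le R^2\int\chi|\nabla U|^2+R\int|\nabla\chi||U|^2 .$$
For small $\eta$, these two inequalities imply the lemma. ∎

### Two counting lemmas

These are in the spirit of the covering arguments of [GNY, So]. A *shell* $\Sigma(z;r,R)$ is the set $\{r<|x-z|<R\}$ if $r>0$, and the ball $B(z,R)$ if $r=0$.

**Lemma 9.** *There is a set $P_0$ of at most $2k$ points such that, for every unstable shell $\Sigma(z;r,R)$, some $y\in P_0$ satisfies $r/3\le|y-z|\le5R$.*

*Proof.* Since $V$ is bounded, the outer radii of unstable shells have a positive lower bound. Choose unstable shells $\Sigma_i=\Sigma(z_i;r_i,R_i)$ successively, each disjoint from the earlier ones, with $R_i$ at most twice the infimum of the outer radii still available. The process stops after at most $k$ steps. Let $P_0$ contain each $z_i$ and one point at distance $R_i$ from it.

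An unstable shell $\Sigma(z;r,R)$ meets a first $\Sigma_i$, and then $R_i\le2R$. Both points attached to $\Sigma_i$ lie within distance $5R$ of $z$. If both were in $B(z,r/3)$, we would have $\Sigma_i\subset B(z,r)$, which is impossible. ∎

Let $P$ be a nonempty finite set, $\delta(x)=\operatorname{dist}(x,P)$ and $A\ge2$. Call $x\notin P$ an **$A$-neck point** if it has a nearest point $y\in P$ such that no $y'\in P$ satisfies
$$\delta(x)/A\le|y'-y|\le A\,\delta(x).$$

**Lemma 10.** *Let $0\le g\le C_0$ be measurable and let $\varepsilon>0$. Suppose that for every $A\ge2$ we have $g\le C_0A^{-\varepsilon}$ at all $A$-neck points. Then $\int g\,\delta^{-N}\le C(N,\varepsilon)\,C_0\,\#P$.*

*Proof.* Let $\mathcal N_A$ be the set of points outside $P$ that are not $A$-neck points. We show that

$$\int_{\mathcal N_A}\delta^{-N}\le C\,\#P\,\log A. \tag{13}$$

The lemma then follows by summing over $\mathcal N_2$ and the sets $\mathcal N_{2^{j+1}}\setminus\mathcal N_{2^j}$.

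Order $P=\{y_1,y_2,\dots\}$ so that each $y_j$ is farthest from its predecessors. Let $t_j$ be its distance to them, with $t_1=\infty$. Then $t_j$ is nonincreasing. The set $P^{(r)}=\{y_j:t_j\ge r\}$ is $r$-separated, and every point of $P$ is at distance less than $r$ from it.

Fix $r>0$. Call a point of $P^{(r/2A)}$ *paired* if another point of this set lies within distance $3Ar$ of it.

Suppose $x\in\mathcal N_A$ and $r\le\delta(x)<2r$. There are then a nearest point $y$ and a point $y'\in P$ with $r/A\le|y-y'|\le2Ar$. They lie at distance less than $r/2A$ from distinct points of $P^{(r/2A)}$, and those two points are paired. So $x$ is within distance $3r$ of a paired point.

A paired point belonging to $P^{(9Ar)}$ has a partner outside $P^{(9Ar)}$, and different such points have different partners. Hence there are at most $2\,\#\{j:r/2A\le t_j<9Ar\}$ paired points. Therefore
$$\int_{\mathcal N_A\cap\{r\le\delta<2r\}}\delta^{-N}\le C\,\#\{j:r/2A\le t_j<9Ar\}.$$
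Summing over $r\in2^{\mathbb Z}$ proves (13). ∎

### The lower bound for the index

Let $P$ consist of $P_0$ and the points of $\eta_0\mathbb Z^N$ within distance $1$ of $\Omega'$, where $\eta_0$ is a small constant. Then $0\in P$ and $\#P\le C(1+k)$. For $x\notin P$ near $\Omega'$, the ball $B(x,\delta(x)/6)$ is stable by Lemma 9. So Lemma 7 gives

$$V\le C\delta^{-2},\qquad |U|+\delta|\nabla U|\le C(K\delta^2)^{-1/(p-2)}. \tag{14}$$

We improve this at neck points. Let $x\in\Omega'$ be an $A$-neck point, with nearest point $y$ and $\ell=\delta(x)$. In view of (14) we may assume $A$ large. Because $P$ contains the lattice points, $A\ell\le C_N\eta_0$, so all balls used below are small.

Since $0\in P$, there are two possibilities.

- If $|y|<\ell/A$, put $z=0$, $\alpha_0=\alpha$ and $\kappa=1$.
- If $|y|>A\ell$, put $z=y$, $\alpha_0=0$ and $\kappa=K(y)$.

Write $\varrho=|\cdot-z|$, $L=\kappa^{-1/(p-2)}$ and $b=(2+\alpha_0)/(p-2)\ge a$. In both cases $\varrho(x)\asymp\ell$, and $K\asymp\kappa\varrho^{\alpha_0}$ on $B(z,A\ell/2)$. Every point of $P$ has $\varrho\le2\ell/A$ or $\varrho\ge A\ell/2$. By Lemma 9 the shell $\Sigma(z;7\ell/A,A\ell/11)$ is stable, and by (14),

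$$|U|+\varrho|\nabla U|\le CL\varrho^{-b}\qquad\text{for }4\ell/A\le\varrho\le A\ell/4. \tag{15}$$

For $N\ge3$ we claim that, for a fixed $\varepsilon>0$,

$$\ell^{-N}\int_{B(x,\ell/4)}|U|^2\le CL^2\ell^{-2b}A^{-2\varepsilon}. \tag{16}$$

*Case $b\le h$.* Then $0\le h-b\le h-a<\gamma_*$. Fix $\varepsilon>0$ with $h-b+\varepsilon<\gamma_*$. In (12) take
$$\psi=\varrho^{\,b-h}\min\{\varrho/\ell,\ \ell/\varrho\}^\varepsilon\,\chi(\varrho),$$
where $\chi$ is a standard cutoff equal to $1$ on $[16\ell/A,A\ell/24]$ and supported in $[8\ell/A,A\ell/12]$. Where $\chi=1$ we have $|\nabla\psi|\le(h-b+\varepsilon)\psi/\varrho$, so this part of the right side is absorbed by the left. By (15), the two end regions contribute at most $CL^2A^{-2\varepsilon}$. On $B(x,\ell/4)$ we have $\psi^2/\varrho^2\asymp\ell^{2b-N}$. This proves (16).

*Case $b>h$.* This means $hp<N+\alpha_0$, so Lemma 8 applies with $R=\eta A\ell$. With a standard cutoff and (15), it gives

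$$\int_{B(z,R/2)}e+R^{-2}|U|^2\le CL^2R^{2(h-b)} . \tag{17}$$

For $N\ge3$, Hardy's inequality gives the same bound for $\int_{B(z,R/4)}|U|^2/\varrho^2$. This proves (16) with $\varepsilon=b-h$.

*Conclusion for $N\ge3$.* By (14), (16) and (LB), we have $|U(x)|\le CL\ell^{-b}A^{-\varepsilon}$. Thus
$$V(x)\,\delta(x)^2\le CA^{-\varepsilon(p-2)}.$$
Apply Lemma 10 to $g=(V\delta^2)^{N/2}\mathbf 1_{\Omega'}$. We obtain $\int_{\Omega'}V^{N/2}\le C(1+k)$. The upper bound for the index is (CLR).

### Dimension two

Here $b>h=0$ always holds. Define
$$\rho(x)=\sup\{r\le1:\ V\le r^{-2}\text{ on }B(x,r)\}.$$
This function is $1$-Lipschitz, and $\rho\ge c\delta$ by (14).

Near a neck point as above, $V^q\le CK^ae\le CL^{-2}R^{2b-2a}e$ on $B(z,R/2)$. So (17) gives $R^{2q-2}\int_{B(z,R/2)}V^q\le C$. Since $q>1$, (LB) and (17) yield $|U|\le CLR^{-b}$ on $B(z,R/4)$, and hence $V\le CR^{-2}$ there. Thus $\rho(x)\ge cA\,\delta(x)$. Lemma 10 with $g=(\delta/\rho)^2\mathbf 1_{\Omega'}$ gives

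$$\int_{\Omega'}V\le\int_{\Omega'}\rho^{-2}\le C\,\#P. \tag{18}$$

This proves the lower bound for the index.

For the upper bound, observe that the proof of (18) used stability only through Lemma 7. Repeat it with "unstable" replaced, in Lemma 9, by "$\int_\Sigma V>\varepsilon_0$". There are at most $\varepsilon_0^{-1}\int V$ disjoint sets of this kind. Hence
$$\int_\Omega\rho^{-2}\le C\Big(1+\int_\Omega V\Big).$$

By Besicovitch's theorem, cover $\overline\Omega$ by balls $B(x_i,\beta\rho(x_i))$ with $x_i\in\overline\Omega$ and with overlap bounded by an absolute constant. Their number is at most $C_\beta\int_\Omega\rho^{-2}$. If $\phi\in H^1_0$ has mean zero on each ball, Poincaré's inequality gives $\int V|\phi|^2\le C\beta^2\int|\nabla\phi|^2$. For a small fixed $\beta$, this implies $Q(\phi)\ge0$. So $k\le C(1+\int_\Omega V)$. ∎

## 8. Proof of Theorem 4

**The lower bound.** Sobolev's inequality gives $E\ge c$. Since $\int V^q\le CE$, Theorem 3 and Hölder's inequality give $k\le CE^{N/(2q)}$. Finally $2q/N=1+\sigma/N$.

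**The upper bound.** Cover $\overline\Omega$ by finitely many fixed balls $B(z,R/2)$, each with $(z,R)$ as in Lemma 8. Fix one of them. Let $P$ be as in Section 7 and put $n=\#P\le Ck$. On the shell $R/2\le|x-z|\le R$ we have $K\asymp1$, so (14) gives
$$e+R^{-2}|U|^2\le C\delta^{-2q}=C\delta^{-N-\sigma}.$$

Let $\mathcal R$ be the set of $r\in[R/2,R]$ at distance at least $R/(8n)$ from all the numbers $|y-z|$, $y\in P$. Then $|\mathcal R|\ge R/4$. Put
$$\chi(x)=\big|\mathcal R\cap[\,|x-z|,\infty)\big|\,/\,|\mathcal R| .$$
This function equals $1$ on $B(z,R/2)$. Its gradient is at most $4/R$ and vanishes a.e. outside $\{\delta\ge R/(8n)\}$. By Lemma 8,
$$\int_{B(z,R/2)}e\le C\sum_{y\in P}\int_{\{|x-y|\ge R/(8n)\}}|x-y|^{-N-\sigma}\,dx\le Cn^{1+\sigma}.$$
Summing over the cover gives $E\le Ck^{1+\sigma}$.

**Optimality.** For $j\ge2$, take a positive least energy solution of $-\Delta u=|u|^{p-2}u$ with Dirichlet conditions in the wedge $\{x\in B:0<\arg(x_1+ix_2)<\pi/j\}$. Odd reflections extend it to a weak, hence classical, solution $u_j$ in $B$.

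Let $v(x)=j^{-a}u_j(x/j)$ on the dilated wedge $\mathcal W$, and $v=0$ elsewhere. The angular Poincaré inequality gives $\int\phi^2\le\int|\nabla\phi|^2$ on $H^1_0(\mathcal W)$, and $\mathcal W$ contains a ball of fixed radius. Hence $\|v\|_{H^1}\asymp1$, uniformly in $j$. It follows that $E(u_j)\asymp j^{1+\sigma}$.

By (LB), $v(x)\le C\|v\|_{L^2(B(x,1))}$. So the set $Z=\{v^{p-2}\ge\frac14\}$ is covered by a bounded number of balls of radius $2$. It is nonempty because $\int v^2\le\int v^p$. With $\psi=\exp(\frac12\operatorname{dist}(\cdot,Z))$,
$$\int v^2\psi^2\le\int|\nabla(v\psi)|^2=\int v^p\psi^2+v^2|\nabla\psi|^2\le C+\frac12\int v^2\psi^2 .$$
Thus $v\le C\exp(-\frac12\operatorname{dist}(\cdot,Z))$, and so $\int v^{N(p-2)/2}\le C$.

This integral is scale invariant, so Theorem 3 gives $\operatorname{ind}u_j\le Cj$. Therefore $E(u_j)\ge c\,(\operatorname{ind}u_j)^{1+\sigma}$, while $E(u_j)\to\infty$. ∎
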